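\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ddbar}{i\partial\bar{\partial}}

\begin{document}

\title{The $\bar{\partial}$-equation with distance weights: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of B.-Y. Chen's theorem that H\"ormander's $L^2$-estimate
persists, up to a constant, when the volume form of a bounded pseudoconvex domain
with $C^2$ boundary is multiplied by $\delta_\Omega^{-\alpha}$, $\alpha<1$. The
proof consists of one pointwise inequality, which comes from Oka's lemma, and one
change of weight in H\"ormander's estimate. It is global and identifies the solution.
\end{abstract}

\maketitle

\section{Introduction}

Consider the equation $\dbar u=v$ on a pseudoconvex domain
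$\Omega\subset{\mathbb C}^n$, where $v$ is a $\dbar$-closed $(0,1)$-form with
$L^2_{\rm loc}$ coefficients. Given a $C^2$ strictly plurisubharmonic (psh) function
$\Phi$ on $\Omega$, H\"ormander's theorem (cf. \cite{Hormander65,Hormander90}, and
\cite{Demailly82} for this formulation) provides a solution with
\begin{equation}\label{eq:H}
\int_\Omega |u|^2e^{-\Phi}dV\le \int_\Omega |v|^2_{\ddbar\Phi}\,e^{-\Phi}dV
\end{equation}
as soon as the second integral converges.

Suppose now that $\Omega$ is bounded with $C^2$ boundary, and let $\delta_\Omega$ be
the distance to $\partial\Omega$. One would like to insert the factor
$\delta_\Omega^{-\alpha}$ on both sides of \eqref{eq:H}, although for $\alpha>0$ its
curvature has the wrong sign. Estimates of Donnelly-Fefferman type
\cite{DonnellyFefferman83,BerndtssonCharpentier00} allow this when $\alpha$ is smaller
than a Diederich-Forn{\ae}ss exponent of $\Omega$ \cite{DF77}, but the worm domains
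\cite{DF77worm} show that this range may be arbitrarily short. B.-Y. Chen
\cite{Chen14} removed the restriction:

\begin{theorem}[Chen]\label{th:main}
Let $\Omega\subset{\mathbb C}^n$ be a bounded pseudoconvex domain with $C^2$ boundary
and let $\alpha<1$. There is a constant ${\rm const}_{\alpha,\Omega}$ with the following
property. For every $C^2$ psh function $\varphi$ and every $\dbar$-closed $(0,1)$-form
$v$ on $\Omega$, the equation $\dbar u=v$ has a solution with
\begin{equation}\label{eq:main}
\int_\Omega |u|^2e^{-\varphi}\delta_\Omega^{-\alpha}dV\le {\rm const}_{\alpha,\Omega}
\int_\Omega |v|^2_{\ddbar\varphi}\,e^{-\varphi}\delta_\Omega^{-\alpha}dV
\end{equation}
whenever the integral on the right is finite.
\end{theorem}

Chen's proof starts from the twisted Morrey-Kohn-H\"ormander identity on interior
approximations of $\Omega$. Local Diederich-Forn{\ae}ss functions with exponent close
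to $1$ give local a priori inequalities. These are glued by a partition of unity, and
the errors are absorbed by Kohn's weight $\tau|z|^2$ \cite{Kohn73}. The solution is then
obtained from a density lemma, the Hahn-Banach theorem and a weak limit. The related
estimates in recent work of Xing \cite{XingCorona} also go through an a priori
inequality, density and duality. For Sobolev estimates with Kohn's weight under low
boundary regularity, see Harrington \cite{Harrington09}.

In this note we deduce Theorem~\ref{th:main} directly from \eqref{eq:H}. The proof uses
no integral identity, no Diederich-Forn{\ae}ss function (local or global), no partition
of unity and no exhaustion of $\Omega$.

Each ingredient has appeared before. The pointwise inequality (Lemma~\ref{lem:rho}) is
the elementary consequence of Oka's lemma that underlies the construction of
Diederich-Forn{\ae}ss \cite{DF77} (compare also \cite{OhsawaSibony98}). Multiplying a
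minimal solution by $e^{\psi}$ is the trick of Berndtsson-Charpentier
\cite{BerndtssonCharpentier00}, and it is known that $\psi$ need not be psh there (cf.
\cite{Berndtsson01,Blocki13,Thuc19}). The weight $\tau|z|^2$ is taken from Chen's proof.
Both the trick and the truncation of $\psi$ used below occur in \cite{Chen14} as well,
for other purposes. What we add is the observation that these ingredients already give
every $\alpha<1$, provided that $\tau|z|^2$ is placed in the weight and kept out of
the multiplier $e^\psi$.

The same argument gives the version with singular weights, which is stated without a
detailed proof in \cite[Section 2]{Chen14} and is applied, for instance, in
\cite{XingSzego}.

\begin{theorem}[Chen]\label{th:singular}
Let $\Omega$ and $\alpha$ be as above and let $D\subset\Omega$ be a pseudoconvex domain.
Let $\varphi\not\equiv-\infty$ and $\varphi_0$ be psh on $D$, with $\varphi_0\in C^2(D)$
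and $\ddbar\varphi\ge\ddbar\varphi_0$ as currents. If $v$ is a $\dbar$-closed
$(0,1)$-form on $D$ with
$$
I:=\int_D|v|^2_{\ddbar\varphi_0}\,e^{-\varphi}\delta_\Omega^{-\alpha}dV<\infty,
$$
then $\dbar u=v$ has a solution on $D$ with
$\int_D|u|^2e^{-\varphi}\delta_\Omega^{-\alpha}dV\le{\rm const}_{\alpha,\Omega}\,I$.
\end{theorem}

\section{Proof of Theorem~\ref{th:main}}

2.1. We write $\delta=\delta_\Omega$, $L^2(\Phi)=L^2(\Omega,e^{-\Phi}dV)$, and
$$
g_X=\sum_j\frac{\partial g}{\partial z_j}X_j,\qquad
g_{X\bar Y}=\sum_{j,k}\frac{\partial^2g}{\partial z_j\partial\bar z_k}X_j\bar Y_k,
\qquad X,Y\in{\mathbb C}^n.
$$
For $v=\sum v_kd\bar z_k$, the number $|v|_{\ddbar\Phi}\in[0,\infty]$ is the infimum of
all $c\ge0$ such that $|\sum v_k\bar X_k|^2\le c^2\,\Phi_{X\bar X}$ for all $X$. It is
subadditive in $v$ and decreases as $\ddbar\Phi$ increases. The forms $v$ in both
theorems have $L^2_{\rm loc}$ coefficients, because the Hessian of a $C^2$ function is
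locally bounded.

Besides \eqref{eq:H}, we use two textbook facts about $\delta$.
\begin{enumerate}
\item[(a)] The function $-\log\delta$ is psh on $\Omega$ (Oka's lemma, cf.
\cite[Section 2.6]{Hormander90}).
\item[(b)] For some $d>0$, the function $\delta$ is $C^2$ on $\Omega\cap\{\delta<2d\}$,
with bounded second derivatives and $|\nabla\delta|=1$ (cf. \cite[Lemma 14.16]{GT}).
\end{enumerate}
To avoid the singularities of $\delta$ in the interior, we put $\rho=\kappa(\delta)$,
where $\kappa(t)=1-\max\{1-t/d,0\}^3$. The function $\kappa$ is $C^2$, concave,
nondecreasing, and equal to $1$ for $t\ge d$. Thus $\rho\in C^2(\Omega)$, $0<\rho\le1$,
and $\rho/\delta$ lies between two positive constants.

\begin{lemma}\label{lem:rho}
There is a constant $C=C(\Omega)$ such that $\rho_{X\bar X}\le C|\rho_X||X|$ on $\Omega$
for all $X\in{\mathbb C}^n$.
\end{lemma}

\begin{proof}
Both sides vanish where $\delta>d$. At a point where $\delta<2d$, write $X=T+N$, where
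$T$ is the orthogonal projection of $X$ on the hyperplane $\{Y:\delta_Y=0\}$. Then
$|N|=2|\delta_X|$, since $|\nabla\delta|=1$. By (a), we have
$\delta_{T\bar T}=\delta\cdot(\log\delta)_{T\bar T}\le0$. Hence by (b),
$$
\delta_{X\bar X}=\delta_{T\bar T}+\delta_{T\bar N}+\delta_{N\bar X}\le C|\delta_X||X|,
$$
so that
$\rho_{X\bar X}=\kappa'(\delta)\,\delta_{X\bar X}+\kappa''(\delta)|\delta_X|^2
\le C|\rho_X||X|$.
\end{proof}

2.2. We turn to the theorem, first for $0<\alpha<1$. Put
$$
r=\sqrt{\frac{2\alpha}{1+\alpha}}<1,\qquad \tau=1+\frac{\alpha C^2}{2(1-\alpha)},\qquad
\Phi=\varphi+\tau|z|^2,
$$
and for $\varepsilon>0$ consider the bounded function $\psi=-\alpha\log(\rho+\varepsilon)$.
By Lemma~\ref{lem:rho} and the inequality
$Cst\le\frac{1-\alpha}{2\alpha}s^2+(\tau-1)t^2$,
$$
\psi_{X\bar X}=\frac{|\psi_X|^2}{\alpha}-\frac{\alpha\,\rho_{X\bar X}}{\rho+\varepsilon}
\ge\frac{|\psi_X|^2}{\alpha}-C|\psi_X||X|\ge\frac{|\psi_X|^2}{r^2}-(\tau-1)|X|^2.
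$$
In other words,
$(\Phi+\psi)_{X\bar X}\ge\varphi_{X\bar X}+r^{-2}|\psi_X|^2+|X|^2$. Thus $\Phi+\psi$ is
strictly psh, and
\begin{equation}\label{eq:pointwise}
|v|_{\ddbar(\Phi+\psi)}\le|v|_{\ddbar\varphi},\qquad |\dbar\psi|_{\ddbar(\Phi+\psi)}\le r.
\end{equation}

Since $\delta^{-\alpha}$ has a positive lower bound, the right-hand side of \eqref{eq:H}
is finite. Let $u$ be the solution of $\dbar u=v$ of least norm in $L^2(\Phi)$, that is,
the one orthogonal to the holomorphic functions in $L^2(\Phi)$. It does not depend on
$\varepsilon$. As $\psi$ is bounded, $L^2(\Phi)$ and $L^2(\Phi+\psi)$ have the same
elements, and $ue^\psi$ is orthogonal to the holomorphic functions in $L^2(\Phi+\psi)$.
Hence $ue^\psi$ is the solution of least norm in $L^2(\Phi+\psi)$ for the datum
$\dbar(ue^\psi)=(v+u\dbar\psi)e^\psi$. Applying \eqref{eq:H} with the weight $\Phi+\psi$
and using \eqref{eq:pointwise}, we get
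$$
\int_\Omega|u|^2e^{\psi-\Phi}dV
\le\int_\Omega|v+u\dbar\psi|^2_{\ddbar(\Phi+\psi)}\,e^{\psi-\Phi}dV
\le\int_\Omega\left(|v|_{\ddbar\varphi}+r|u|\right)^2e^{\psi-\Phi}dV,
$$
where all three integrals are finite. Since $(a+rb)^2\le a^2/(1-r)+rb^2$, it follows that
$$
(1-r)^2\int_\Omega|u|^2e^{-\Phi}(\rho+\varepsilon)^{-\alpha}dV
\le\int_\Omega|v|^2_{\ddbar\varphi}\,e^{-\Phi}\rho^{-\alpha}dV.
$$
By monotone convergence this also holds for $\varepsilon=0$. The ratio of
$e^{-\Phi}\rho^{-\alpha}$ to $e^{-\varphi}\delta^{-\alpha}$ lies between two positive
constants depending only on $\alpha$ and $\Omega$, so \eqref{eq:main} follows.

For $\alpha\le0$ no multiplier is needed. Lemma~\ref{lem:rho} gives
$$
(-\log\rho)_{X\bar X}\ge\frac{|\rho_X|^2}{\rho^2}-C\frac{|\rho_X|}{\rho}|X|\ge-C^2|X|^2.
$$
Thus $\varphi+\alpha\log\rho+(1+|\alpha|C^2)|z|^2$ is strictly psh and its complex Hessian
dominates that of $\varphi$. With this weight, \eqref{eq:H} yields \eqref{eq:main}
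directly. Q.E.D.

\begin{remark}
\leavevmode
\begin{enumerate}
\item The Donnelly-Fefferman estimate for the psh function $\psi+\tau|z|^2$ would require
control of the gradient of $\tau|z|^2$. The square of this gradient is of order $\tau^2$,
whereas the Hessian gained is only of order $\tau$, so $\tau$ could not be taken large.
In the proof above this gradient never occurs, which explains why the
Diederich-Forn{\ae}ss exponent plays no role.
\item For $0<\alpha<1$ we have shown that \eqref{eq:main} is satisfied by the minimal
solution in $L^2(\varphi+\tau|z|^2)$, and any larger $\tau$ would do as well. In
particular, one linear solution operator serves for all exponents in $(0,\alpha]$.
\end{enumerate}
\end{remark}

\section{Proof of Theorem~\ref{th:singular}}

The argument of 2.2 uses only the pseudoconvexity and boundedness of the domain and the
pointwise properties of $\rho$. It therefore proves \eqref{eq:main} on every pseudoconvex
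subdomain of $\Omega$, with the same factor $\delta_\Omega^{-\alpha}$ and the same
constant $A={\rm const}_{\alpha,\Omega}$. It remains to carry out the usual regularization.

Exhaust $D$ by pseudoconvex domains $D_1\subset\subset D_2\subset\subset\cdots$.
Mollifying the psh function $\varphi-\varphi_0$ and adding $\varphi_0$ back, we obtain
$C^2$ functions $\varphi_j$ near $\overline{D}_j$ with
$\ddbar\varphi_j\ge\ddbar\varphi_0$ and $\varphi_j\downarrow\varphi$. Since
$|v|^2_{\ddbar\varphi_j}e^{-\varphi_j}\le|v|^2_{\ddbar\varphi_0}e^{-\varphi}$, there are
solutions of $\dbar u_j=v$ on $D_j$ such that
$$
\int_{D_k}|u_j|^2e^{-\varphi_k}\delta_\Omega^{-\alpha}dV
\le\int_{D_j}|u_j|^2e^{-\varphi_j}\delta_\Omega^{-\alpha}dV\le AI,\qquad j\ge k.
$$
The weight on the left is bounded above and below on $D_k$ by positive constants. Hence a
diagonal subsequence of $\{u_j\}$ converges weakly in every $L^2(D_k)$ to a function $u$
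on $D$. It satisfies $\dbar u=v$ and
$\int_{D_k}|u|^2e^{-\varphi_k}\delta_\Omega^{-\alpha}dV\le AI$ for all $k$. We conclude
by monotone convergence as $k\to\infty$. Q.E.D.

\end{document}
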